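\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\KSp}{\mathbf{KSp}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\wh}{\widetilde{h}}
\newcommand{\wb}{\widetilde{\beta}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\half}{\tfrac12}
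\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\Map}{Map}
\renewcommand{\arraystretch}{1.2}

\begin{document}
\title{The group structure of the hermitian $K$-theory of rings of integers in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11R42, 11R70, 19F27, 19G38}
\keywords{Hermitian $K$-theory, rings of integers, \'etale descent, extension problems, special values of Dedekind $\zeta$-functions}

\begin{abstract}
We determine the higher hermitian $K$-groups of rings of $\SSS$-integers in all number fields up to isomorphism, with integral and with finite coefficients.
For a general number field they were known only up to extensions.
The calculation covers all four weights and all line bundle twists, and for symmetric and symplectic forms the prime $2$ need not be invertible.
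Combined with the Lichtenbaum formula, it expresses the special values of the $\zeta$-function of any totally real field exactly in terms of hermitian $K$-groups.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the abelian group structure of Karoubi's hermitian $K$-groups \cite{Kar80} of rings of integers.
Away from the prime $2$ these groups split into a part coming from algebraic $K$-theory and a part coming from Witt groups.
At the prime $2$ the two parts are interwoven.
Kylling, R\"ondigs, and {\O}stv{\ae}r \cite{KRO} used the slice spectral sequence to study them for an arbitrary number field.
Their main theorem describes the mod $2$ groups up to extensions, assuming that $2$ is invertible.
We solve the extension problems, both mod $2$ and integrally, and we drop that assumption.

Let $F$ be a number field with $r_1$ real and $r_2$ complex places.
Let $\SSS$ be any set of finite primes, possibly empty or infinite, and put $R=\OO_{F,\SSS}$.
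We write $\KQ_n(R)$ and $\KSp_n(R)$ for the $K$-groups of unimodular symmetric and symplectic forms over $R$.
As usual, $w_j(F)$ is the order of $H^0(F;\Q/\Z(j))$.

To state the result, let $h^i=H^i_{\text{\'et}}(R[\half];\Z/2)$, and let $\wh^i\subseteq h^i$ consist of the classes that vanish at every real place.
Let $\delta$ be the dimension of the cokernel of the signature map $h^1\to(\Z/2)^{r_1}$.
Let $\kappa$, $\lambda$, and $\mu$ be the dimensions of the kernel, the image, and the cokernel of the squaring map
\begin{equation}\label{eq:square}
\wh^1\to\wh^2,\qquad x\mapsto x^2,
\end{equation}
and put $\lambda'=\lambda+r_1-\delta$.
A cardinal exponent on a cyclic group denotes a direct sum.

\begin{theorem}\label{thm:main}
Let $R$ be the ring of $\SSS$-integers in a number field $F$.
\begin{enumerate}
\item If $\SSS$ is finite and $n\geq1$, then $\KQ_n(R)$ is isomorphic to the group in Table \ref{tab:main}.
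\item For every $\SSS$ and every $n\geq2$, the group $\KQ_n(R;\Z/2)$ is isomorphic to the group in Table \ref{tab:main}.
If $\half\in R$, this also holds for $n=1$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
$\begin{array}{l|l|l}\hline
n&\KQ_n(R)&\KQ_n(R;\Z/2)\\\hline
8k&\Z^{r_1}\oplus(\Z/4)^{\lambda}\oplus(\Z/2)^{\kappa+\mu}&(\Z/4)^{\mu}\oplus(\Z/2)^{1+r_1+\kappa+2\lambda}\\
8k+1&(\Z/2)^{1+\kappa+\lambda'}&(\Z/4)^{\kappa}\oplus(\Z/2)^{1+\lambda+\lambda'+\mu}\\
8k+2&\Z/2\oplus K_n(R)&(\Z/4)^{1+\lambda'}\oplus(\Z/2)^{\kappa+\mu+\delta}\\
8k+3&\Z^{r_2}\oplus\Z/w_{4k+2}(F)&(\Z/2)^{1+\kappa+\lambda'}\\
8k+4&\Z^{r_1}&(\Z/2)^{1+r_1}\\
8k+5&0&0\\
8k+6&K_n(R)&(\Z/2)^{\lambda+\mu+\delta}\\
8k+7&\Z^{r_2}\oplus\Z/w_{4k+4}(F)\oplus(\Z/2)^{\lambda+\mu}&(\Z/4)^{\lambda}\oplus(\Z/2)^{\kappa+\mu}\\\hline
\end{array}$
\medskip
\caption{The hermitian $K$-groups of $R=\OO_{F,\SSS}$}\label{tab:main}
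\end{table}

\begin{remark}
For finite $\SSS$ the exponents are classical invariants.
Let $s$ be the number of primes inverted in $R[\half]$.
Let $t$ and $t^+$ be the $2$-ranks of the Picard group and the narrow Picard group of $R[\half]$, and let $e$ be the $4$-rank of $K_2(R)$.
Lemma \ref{lem:invariants} gives
\begin{equation}\label{eq:invariants}
\delta=t^+-t,\qquad\kappa=r_2+1+e,\qquad\lambda=s+t^+-1-e,\qquad\mu=e-\delta.
\end{equation}
Thus a single number, the $4$-rank of $K_2(R)$, settles all extension problems in Table \ref{tab:main}.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} is the untwisted weight zero case of Theorems \ref{thm:2adic}, \ref{thm:mod2}, and \ref{thm:integral}.
These treat all four weights, all line bundle twists, and all finite coefficients.
The symplectic groups of real number fields are listed in Example \ref{ex:symplectic}.
Proposition \ref{prop:zero} adds the degree $n=0$ to the mod $2$ column when $\half\in R$.
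We do not otherwise consider degrees $n\leq0$, where one finds classical Grothendieck-Witt groups and Witt groups.
\end{remark}

\begin{remark}\label{rem:correction}
Let $\rho\in h^1$ be the class of $-1$.
In positive degrees our mod $2$ groups have the orders given by Table 1 in the arXiv version of \cite{KRO}, after one correction.
In the rows $8k$ and $8k+1$, the map $x\mapsto\rho x$ on $h^1$ has to be replaced by $x\mapsto x^2$.
The two maps agree over fields, but over $R[\half]$ they differ by a class in the Picard group.
Example \ref{ex:correction} shows that the orders can change.
\end{remark}

We turn to the Dedekind $\zeta$-function.
In \cite{KRO} its values at negative odd integers are related to hermitian $K$-groups for totally real abelian fields, up to odd factors.
The Lichtenbaum formula in algebraic $K$-theory is now available for all totally real fields \cite{Chen}.
Our calculation turns it into the following identities.

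\begin{theorem}\label{thm:zeta}
Let $F$ be any totally real number field of degree $d$, and let $s$ and $t$ refer to $\OO_F[\half]$.
For all $k\geq0$ we have
\begin{align*}
\zeta_F(-1-4k)&=\frac{(-1)^d}{2}\cdot\frac{\#\KQ_{8k+2}(\OO_F)}{\#\KQ_{8k+3}(\OO_F)},\\
\zeta_F(-3-4k)&=2^{d+s+t-1}\cdot\frac{\#\KQ_{8k+6}(\OO_F)}{\#\KQ_{8k+7}(\OO_F)}
=2^{d}\cdot\frac{\#\KSp_{8k+6}(\OO_F)_{\mathrm{tor}}}{\#\KSp_{8k+7}(\OO_F)}.
\end{align*}
\end{theorem}

\subsection*{Outline of proofs}
We use the \'etale Postnikov filtration in place of the slice filtration.
By \cite{BKSO}, the $2$-adic hermitian $K$-groups in positive degrees are computed by a sheaf of spectra that is locally real topological $K$-theory.
We show that the differentials and extensions in cohomological degrees at most $2$ are governed by a Bockstein $\beta$ and by one class
\[
\omega=\tbinom w2\rho^2+c_1(L)\in h^2,
\]
where $w$ is the weight and $L$ is the twist.
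The class $\omega$ is universal, and we find it by restricting to $\Spec\R$ and to $\PP^1_\C$.

Real places make the cohomological dimension infinite.
We therefore pass to the fiber of the restriction to the real places, whose spectral sequence has only two columns.
The real places themselves contribute the $KO$-theory of stunted projective spaces.
Finally, the mod $2$ extensions are read off from multiplication by the topological Hopf map.

We use the following notation.
\smallskip

\begin{tabular}{l|l}
$KO$, $KU$&$2$-completed real and complex topological $K$-theory\\
$\eta$&the topological Hopf map\\
$X$&$\Spec R[\half]$\\
$H^i_+$, $h^i_+$&cohomology of $X$ relative to the real places, see \eqref{eq:plus}\\
$\beta$, $\hb$&the Bocksteins for $\Z/4(j)$ and for $\Z_2(j)$\\
${}_mA$&the subgroup of $A$ killed by $m$\\
$\nul f$, $\rk f$, $\cork f$&the dimensions of the kernel, image, and cokernel of $f$
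\end{tabular}

\subsection*{Guide to the paper}
Section \ref{sec:descent} sets up the descent spectral sequence and finds the universal extensions (Lemma \ref{lem:eta} and Proposition \ref{prop:omega}).
Section \ref{sec:groups} calculates the groups and proves Theorem \ref{thm:main}.
Section \ref{sec:zeta} proves Theorem \ref{thm:zeta}.
Section \ref{sec:cohomology} collects the facts on \'etale cohomology used along the way.

\subsection*{Relation to other works}
The isomorphism types were known for $\Z[\half]$ by Berrick-Karoubi \cite{BK}, for $2$-regular totally real fields by Berrick-Karoubi-{\O}stv{\ae}r \cite{BKO}, and for $\Z$ by Calm\`es et al.~\cite{CDH}; see also \cite{KoRO}.
For totally imaginary fields, \cite[Theorem 5.8]{BKSO} applies \'etale descent and obtains the groups up to extensions.
The closest earlier result for all number fields is \cite{KRO}.
The passage from $R[\half]$ to $R$ is due to \cite{CDH}.
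The idea of working relative to the real places comes from algebraic $K$-theory \cite{CKPS}, \cite{RW}, \cite{Mitchell}.
The comparison with equivariant $KO$-theory over $\R$ goes back to \cite{KSW}, and $\omega$ plays the role of the twisting class in the $KO$-theory with local coefficients of \cite{DK}.
The arithmetic input to Theorem \ref{thm:zeta} is entirely due to others.

\section{The descent spectral sequence and its extensions}\label{sec:descent}

Let $Y$ be a regular separated noetherian $\Z[\half]$-scheme of finite dimension, and let $L$ be a line bundle on $Y$.
Assume that the supremum $\vcd_2(Y)$ of the virtual mod $2$ cohomological dimensions of the residue fields is finite.
We index Schlichting's Grothendieck-Witt groups \cite{Sch} as in \cite{KRO}:
\[
\KQ_{p,w}(Y,L)=GW^{[-w]}_n(Y,L),\qquad n=p-2w.
\]
The right hand side is $4$-periodic in $w$, so we take $0\leq w\leq3$.
Then $\KQ_n=\KQ_{n,0}$ and $\KSp_n=\KQ_{n+4,2}$.
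Congruences for $p$ and $q$ are modulo $8$ unless stated otherwise.

\subsection{\'Etale descent}
Take the \'etale hypersheaf associated with $U\mapsto\Sigma^{2w}GW^{[-w]}(U,L)/2^\nu$.
Pull it back to the pro-\'etale site \cite{BS}, and let $\E$ be the limit over $\nu$.
This is a Postnikov complete sheaf of spectra, natural in $(Y,L)$.

By rigidity \cite[\S3]{BKSO} and Karoubi's calculation for algebraically closed fields \cite{Kar84}, the sheaf $\E$ is locally equivalent to $KO$ in degrees $q\geq2w$.
The forgetful map to algebraic $K$-theory is injective on the torsion-free homotopy sheaves, and this identifies their Galois action.
For $q\geq2w$ the homotopy sheaves are therefore
\begin{equation}\label{eq:sheaves}
\pi_q=\begin{cases}\Z_2(q/2-w)&q\equiv0,4\\\Z/2&q\equiv1,2\\0&\text{otherwise.}\end{cases}
\end{equation}
Every Tate twist in \eqref{eq:sheaves} has the parity of $w$.

\begin{theorem}[{\cite[Theorem 2.7]{BKSO}}]\label{thm:QL}
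The map $\KQ_{p,w}(Y,L;\Z/2^\nu)\to\pi_p(\E/2^\nu)(Y)$ is bijective for $n>\vcd_2(Y)-2$ and injective for $n=\vcd_2(Y)-2$.
\end{theorem}

We have $\vcd_2(X)=2$.
So the cofiber of the $2$-completed comparison map for $X$ has trivial homotopy for $n\geq1$ and torsion-free homotopy for $n=0$.
In particular,
\begin{equation}\label{eq:QL}
\KQ_{p,w}(X,L;\Z_2)\cong\pi_p\E(X)\qquad(n\geq1).
\end{equation}

The Postnikov tower gives the descent spectral sequence $H^i(Y;\pi_q)\Rightarrow\pi_{q-i}\E(Y)$.
We let $\f^i\pi_p\E(Y)$ be the image of $\pi_p(\tau_{\geq p+i}\E)(Y)$.
A class $x\in H^i(Y;\pi_q)$ \emph{survives} if it lifts to $\pi_{q-i}(\tau_{\geq q}\E)(Y)$.
The image $y\in\pi_{q-i}\E(Y)$ of such a lift is \emph{detected} by $x$.
We allow $x=0$, which means $y\in\f^{i+1}$.

For a sheaf $\mathsf F$ on $X$, let $\mathsf F_+$ be the fiber of the restriction $\mathsf F(X)\to\prod_{v\text{ real}}\mathsf F(F_v)$.
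The spectrum $\E_+$ has a descent spectral sequence with terms $H^i_+(\pi_q)$, and we use the same terminology for it.
By Proposition \ref{prop:coh}(1),
\begin{equation}\label{eq:conn}
\pi_m(\tau_{\geq q}\E)_+=0\qquad(m\leq q-3).
\end{equation}

\subsection{The real numbers}
Put $A_p=\pi_p\E(\R)$, and let $\sigma$ be the sign representation of $C_2=\operatorname{Gal}(\C/\R)$.

\begin{lemma}\label{lem:real}
In degrees at least $2w$, the sheaf $\E$ on $\Spec\R$ is the Borel $C_2$-spectrum $\Map(S^{w\sigma-w},KO)$, with trivial action on $KO$.
Table \ref{tab:real} lists the groups $A_p$.
For $i\leq2$ it also lists the residues of $q$ for which $H^i(\R;\pi_q)$ is nonzero and survives.
The only other nonzero surviving classes with $i\leq 2$ form the subgroup $2H^0(\R;\pi_q)$ for $w=2$ and $q\equiv0$.
\end{lemma}

\begin{table}[ht]
\centering
$\begin{array}{c|c|c|c|c}\hline
w&A_p&i=0&i=1&i=2\\\hline
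0&KO_p\oplus KO_p&0,1,2,4&1,2&2,4\\
1&KO_{p-1}&1,2&2,4&\text{none}\\
2&KU_p&2,4&\text{none}&0,1,2,4\\
3&KO_{p+1}&\text{none}&0,1,2,4&1,2\\\hline
\end{array}$
\medskip
\caption{The descent spectral sequence over $\R$}\label{tab:real}
\end{table}

\begin{proof}
The map from $GW(\C)$ to its topological version is equivariant for complex conjugation.
It is a $2$-adic equivalence on connective covers \cite{Kar84}.
The inclusions $O(m)\subset O_m(\C)$ are homotopy equivalences, and conjugation fixes $O(m)$.
This proves the first claim for $w=0$.

The projective line formula \cite[Theorem 9.10]{Sch} identifies $GW^{[-w-1]}(\C)$ with the reduced part of $GW^{[-w]}(\PP^1_\C)$, and it is defined over $\R$.
We apply Theorem \ref{thm:QL}, rigidity, and the comparison of \'etale with classical cohomology.
They show that this reduced part is $\Map(\PP^1(\C),GW^{[-w]}(\C))$, equivariantly and $2$-adically, in nonnegative degrees.
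Since $\PP^1(\C)=S^{1+\sigma}$, the first claim follows by induction on $w$.

Hence $A_p=\pi_pA^{(w)}$, where $A^{(u)}=\Map(\Sigma^{-u}\R P^\infty_u,KO)$ and $\R P^\infty_u$ is the Thom space of $u\sigma$.
Restriction to the bottom cell gives cofiber sequences of $KO$-modules
\[
\Sigma^{-1}A^{(u+1)}\to A^{(u)}\to KO.
\]
They are $4$-periodic in $u$, because $4\sigma$ is spin.
Let $I_u\subseteq KO_*$ be the image of the second map.

The Atiyah-Segal theorem \cite{AS} gives $A^{(0)}=KO\vee KO$ and $I_0=KO_*$.
It also gives $A^{(1)}=\Sigma KO$, generated by the reduced tautological bundle.
That bundle restricts to $\eta$ on $\R P^1$, so $I_1=\eta KO_*$, and $A^{(2)}=KU$ by Wood's theorem.
Every $KO$-module map $KU\to KO$ is a multiple of realification.
Ours is a unit multiple, since the realified complex Thom class of $2\sigma$ restricts to $2$.
Thus $I_2$ is the image of realification, which is $2KO_q$ for $q\equiv0$, all of $KO_q$ for $q\equiv2,4$, and zero otherwise.
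It follows that $A^{(3)}=\Sigma^{-1}KO$, and $I_3=0$ because $KO_{-1}=0$.

The Postnikov filtration agrees with the cellular one \cite{Maunder}.
So a class in $H^i(\R;\pi_q)$ survives exactly when it is represented by a cellular cochain in $I_{w+i}$.
This gives the table.
\end{proof}

\subsection{Differentials and extensions}
From now on $\beta$ is the Bockstein for $\Z/4(w)$.
It is the mod $2$ reduction of the Bockstein $\hb$ for any of the sheaves $\Z_2(j)$ in \eqref{eq:sheaves}.

\begin{lemma}\label{lem:eta}
Let $y$ be an element of $\pi_*\E(Y)$ or $\pi_*\E_+$, detected by a class $x$ of degree $i$ with coefficients in $\pi_q$, where $q\geq2w$.
\begin{enumerate}
\item If $q\equiv0,1$, then $\eta y$ is detected by the image of $x$ under the surjection $\pi_q\to\pi_{q+1}$.
\item If $q\equiv2$, then $\eta y$ is detected by $\hb x$, of degree $i+1$ with coefficients in $\pi_{q+2}$.
\item If $q\equiv1$, then $2y$ is detected by $\beta x$, of degree $i+1$ with coefficients in $\pi_{q+1}$.
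\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the action of $\eta$ on $KO_*$.

In (2) we have $\pi_{q+1}=0$.
So $\eta$ maps $\Sigma\tau_{\geq q}\E$ to $\tau_{\geq q+2}\E$, and it induces a map $\Sigma^{q+1}\pi_q\to\Sigma^{q+2}\pi_{q+2}$ of Eilenberg-MacLane sheaves.
This map classifies the extension
\[
0\to\pi_{q+2}\to\pi_{q+2}(\E/\eta)\to\pi_q\to0.
\]
The middle term is torsion-free, since $KO/\eta=KU$.
Multiplication by $2$ therefore identifies it with $\pi_{q+2}=\Z_2(j)$, and the classifying map is $\hb$.

In (3), both homotopy sheaves of $P=\tau_{[q,q+1]}\E$ are killed by $2$.
Thus multiplication by $2$ factors as
\[
P\to\Sigma^q\pi_q\to\Sigma^{q+1}\pi_{q+1}\to P,
\]
where the middle map classifies $0\to\pi_{q+1}\to\pi_{q+1}(\E/2)\to\pi_q\to0$.
The group $\pi_2(KO/2)\cong\Z/4$ is generated by the image of a class $\widetilde\eta$ in $\pi_2$ of the mod $2$ Moore spectrum.
Multiplication by $\widetilde\eta$ is then a surjection of sheaves $\pi_{q-1}\to\pi_{q+1}(\E/2)$.
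By \eqref{eq:sheaves} we get $\pi_{q+1}(\E/2)\cong\Z/4(w)$, so the middle map is $\beta$.
\end{proof}

\begin{proposition}\label{prop:omega}
Let $L$ be a line bundle on $X$, put $\omega=\binom w2\rho^2+c_1(L)\in h^2$, and let $q>2w$.
\begin{enumerate}
\item If $q\equiv1$, then $d_2\colon H^0(X;\pi_q)\to H^2(X;\pi_{q+1})$ sends $1$ to $\omega$.
\item If $q\equiv2$ and $y$ is detected by $1\in H^0(X;\pi_q)$, then $2y$ is detected by a class in $H^2(X;\pi_{q+2})$ that reduces to $\omega$ modulo $2$.
\item If $q\equiv0$ and $y$ is detected by $\hb(1)\in H^1(X;\pi_q)$, then $2y$ is detected by $\omega\in H^2(X;\pi_{q+1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first reduce (2) and (3) to differentials for $\E/2$.
Let $B\to P\to D$ be a cofiber sequence of spectra with $\pi_{m+1}D=0$.
Suppose the image of $y\in\pi_mP$ in $\pi_mD$ is the boundary of $z\in\pi_{m+1}(D/2)$.
Then $2y$ comes from an element of $\pi_mB$ whose reduction in $\pi_m(B/2)$ is, up to sign, the image of $z$ under the connecting map.
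This is the usual chase in the $3\times3$ diagram for multiplication by $2$.

Apply this to the sections over $X$ of the two Postnikov layers of $\tau_{[q,q+2]}\E$ in (2), and of $\tau_{[q,q+1]}\E$ in (3).
The hypothesis on $D$ holds, in (3) because $H^0(X;\pi_q)=0$.
In both cases $z$ is the class $1$.
The class to be found is $d_2(1)$ in the descent spectral sequence of $\E/2$, starting from $\pi_{q+1}(\E/2)$ in (2) and from $\pi_q(\E/2)$ in (3).

So all three claims concern a class $d_2(1)$ between two adjacent homotopy sheaves $\Z/2$.
These are locally the groups in degrees $(1,2)$ of $KO$, in degrees $(3,4)$ of $KO/2$, and in degrees $(0,1)$ of $KO/2$.
In each pair, $\eta$ maps the first group onto the second, so the $k$-invariant is $Sq^2$.

The class $d_2(1)$ is natural in $(Y,L)$.
A line bundle on a Dedekind domain is generated by two sections, so it suffices to treat $Y=\PP^1_{\Z[1/2]}$ and $L=\OO(1)$.
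Here $H^2(Y;\Z/2)$ has the basis $\rho^2$, $c_1(\OO(1))$.

To find the coefficient of $\rho^2$ we restrict to a real point.
By Lemma \ref{lem:real}, the differential there is $Sq^2$ applied to the Thom class of $w\sigma$.
This gives $w_2(w\sigma)=\binom w2\rho^2$.

To find the coefficient of $c_1$ we restrict to $\PP^1_\C$.
The duality with values in $\OO(1)$ interchanges $\OO$ and $\OO(1)$, and $GW^{[-w]}(\PP^1_\C,\OO(1))\simeq K(\C)$ by \cite{Rohrbach}.
Hence $\E(\PP^1_\C)$ and $(\E/2)(\PP^1_\C)$ have no homotopy in odd degrees above $2w$.
In (1) and (2) the source of our differential has odd total degree, and in (3) its target does.
The spectral sequence over $\PP^1_\C$ has no differentials other than $d_2$.
So $d_2(1)\neq0$ in each case, and the coefficient is $1$.
\end{proof}

\section{Hermitian \texorpdfstring{$K$}{K}-theory of rings of integers}\label{sec:groups}

Fix a weight $w$ and a line bundle $L$ on $X$.
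We abbreviate
\[
r=r_1,\qquad G_p=\pi_p\E(X),\qquad H^i=H^i(X;\Z_2(j)),\qquad H^i_+=H^i_+(\Z_2(j)),
\]
where $j=\lfloor n/2\rfloor+1$.
Numerical subscripts stand for residue classes modulo $8$.
If $r>0$, then $\omega\in\wh^2$ exactly when $w=0,1$.
The Bockstein induces maps
\[
\beta_\omega\colon h^1\to h^2/\omega,\qquad\wb_\omega\colon\wh^1\to\wh^2/\omega\quad(\text{if }\omega\in\wh^2),\qquad\beta_+\colon h^1_+\to h^2_+.
\]
We put $h^0_\omega=h^0$ if $\omega=0$, and $h^0_\omega=0$ otherwise.

Three kinds of extensions occur.
In each case the stated datum is the class in the relevant Ext group, so it determines the extension.
\begin{itemize}
\item For a map $f\colon U\to V$ of $\Z/2$-vector spaces, $\X(f)$ is the extension of $U$ by $V$ on which multiplication by $2$ induces $f$.
Thus $\X(f)\cong(\Z/4)^{\rk f}\oplus(\Z/2)^{\nul f+\cork f}$.
\item If $\omega$ is the reduction of $\widehat\omega\in H^2$, then $H^2[\omega]=(H^2\oplus\Z)/\langle(\widehat\omega,-2)\rangle$.
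This is an extension of $\Z/2$ by $H^2$, and it splits if and only if $\omega=0$.
\item For an element $v$ of a $\Z/2$-vector space $V$, let $H^1[V,v]$ be the extension of $H^1$ by $V$ in which a lift $y$ of the element of order $2$ satisfies $2y=v$.
It splits if $v=0$.
If $v\neq0$ and $H^1=\Lambda\oplus\Z/m$ with $\Lambda$ torsion-free, it is isomorphic to $\Lambda\oplus\Z/2m\oplus V/v$.
\end{itemize}

\subsection{The \texorpdfstring{$2$}{2}-adic groups}

\begin{theorem}\label{thm:2adic}
For every $\SSS$, $w$, $L$, and $n=p-2w\geq1$, the group $\KQ_{p,w}(X,L;\Z_2)$ is isomorphic to the entry of Table \ref{tab:2adic}.
\end{theorem}

\begin{table}[ht]
\centering\small
$\begin{array}{c|l|l|l|l|l}\hline
p&r=0,\text{ any }w&r>0,\ w=0&r>0,\ w=1&r>0,\ w=2&r>0,\ w=3\\\hline
0&\X(\beta_\omega)&\Z_2^r\oplus\X(\wb_\omega)&\X(\wb_\omega)&\X(\beta_+)&\X(\beta_\omega)\\
1&\X(\beta\colon h^0_\omega\to h^1)&h^0_\omega\oplus h^1&\Z_2^r\oplus\wh^1&\wh^1&h^1\oplus(\Z/2)^{r-1}\\
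2&H^2[\omega]&H^2[\omega]&H^2[\omega]&\Z_2^r\oplus H^2_+&H^2\\
3&H^1&H^1&H^1&H^1&\Z_2^r\oplus H^1_+\\
4&0&\Z_2^r&0&0&0\\
5&0&0&\Z_2^r&0&0\\
6&H^2&H^2_+&H^2_+&\Z_2^r\oplus H^2_+&H^2\\
7&H^1[h^2,\omega]&H^1[\wh^2,\omega]&H^1_+\oplus h^2_+&H^1[h^2\oplus(\Z/2)^\delta,\omega]&\Z_2^r\oplus H^1_+\oplus\wh^2\\\hline
\end{array}$
\medskip
\caption{The $2$-adic hermitian $K$-groups}\label{tab:2adic}
\end{table}

\begin{proof}
By \eqref{eq:QL} we have to calculate $G_p$.
We use Proposition \ref{prop:coh} without further mention.

Suppose $r=0$.
The descent spectral sequence is concentrated in the columns $0$, $1$, $2$, and $H^0(X;\pi_q)=0$ for $q\equiv0,4$ with $q>2w$.
The only differential that matters is the one in Proposition \ref{prop:omega}(1).
Lemma \ref{lem:eta}(3) gives the extensions for $p\equiv0,1$, and Proposition \ref{prop:omega}(2),(3) gives those for $p\equiv2,7$.
This proves the first column.

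Now suppose $r>0$.
Put $C_p=\pi_p\E_+$.
The spectral sequence for $\E_+$ reduces to short exact sequences
\begin{equation}\label{eq:C}
0\to H^2_+(\pi_{p+2})\to C_p\to H^1_+(\pi_{p+1})\to0.
\end{equation}
Let $\partial_p\colon A_p^r\to C_{p-1}$ be the boundary map, and put $N_p=\coker\partial_{p+1}$.
Then
\begin{equation}\label{eq:G}
0\to N_p\to G_p\to\ker\partial_p\to0
\end{equation}
is exact.

\emph{Step 1: the groups $N_p$.}
Let $Z^i_q\subseteq H^i(\R;\pi_q)^r$ be the group of surviving classes, given by Table \ref{tab:real}.
The map $\partial_{p+1}$ respects the Postnikov filtrations.
It kills $(\f^2A_{p+1})^r$ by \eqref{eq:conn}, and it induces the boundary map $\partial$ of \eqref{eq:plus} on $Z^0_{p+1}$ and $Z^1_{p+2}$.
The snake lemma and \eqref{eq:C} give an exact sequence
\begin{equation}\label{eq:N}
\ker(\partial|Z^0_{p+1})\to H^2_+(\pi_{p+2})/\partial Z^1_{p+2}\to N_p\to H^1_+(\pi_{p+1})/\partial Z^0_{p+1}\to0.
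\end{equation}

The first map has nonzero source and target only when $p\equiv0$ and $w=0,1$.
It is then a map $h^0\to\wh^2$, and we claim that it sends $1$ to $\omega$.
Let $z\in A_1^r$ have all components detected by $1$.
The image of $\partial_1z$ in $\wh^2$ dies in $\pi_0(\tau_{[1,2]}\E)(X)$, so it is a multiple of $d_2(1)=\omega$.
It vanishes exactly when $z$ can be changed by an element of $(\f^1A_1)^r$ so as to lift to $G_1$, that is, when $1\in H^0(X;\pi_1)$ survives.
This is impossible if $\omega\neq0$.
The claim follows, and we also see that $1$ survives if $\omega=0$.

We can now evaluate \eqref{eq:N}.
We get $N_4=N_5=0$ and the following groups.
\[
\begin{array}{c|llll}
p&w=0&w=1&w=2&w=3\\\hline
0&\X(\wb_\omega)&\X(\wb_\omega)&\X(\beta_+)&\X(\beta\colon h^1_+\to\wh^2)\\
1&\wh^1&\wh^1&\wh^1&h^1_+\\
2&H^2_+&H^2&H^2_+&H^2\\
3&H^1&H^1_+&H^1&H^1_+\\
6&H^2_+&H^2_+&H^2_+&H^2\\
7&H^1[\wh^2,\omega]&H^1_+\oplus h^2_+&\text{see Step 4}&H^1_+\oplus\wh^2
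\end{array}
\]
The extensions for $p\equiv0$ come from Lemma \ref{lem:eta}(3) applied to $\E_+$.
For $p\equiv7$ and $w=0$ we use Proposition \ref{prop:omega}(3).
For $p\equiv7$ and odd $w$ the extension splits, because $H^1_+$ is torsion-free and the subgroup is killed by $2$.

\emph{Step 2: the degrees in which $A_p$ is torsion-free.}
Here $\ker\partial_p$ is a free $\Z_2$-module, so \eqref{eq:G} splits.
The map $\partial_p$ kills $(\f^2A_p)^r$, and $\f^1A_p/\f^2A_p$ is finite.
The quotient $A_p/\f^1A_p$ is finite unless $p\equiv0,4$, and in that case $\partial$ is injective on $Z^0_p$.
So the rank of $\ker\partial_p$ is $r$ times the rank of $\f^1A_p$.
By Table \ref{tab:real}, this is $r$ if $p\equiv w\bmod4$ and $0$ otherwise.
We have now proved all entries except those with
\[
(w,p)=(0,1),\ (0,2),\ (1,2),\ (1,3),\ (3,0),\ (2,7),\ (3,1).
\]

\emph{Step 3: the first five of these entries.}
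We make two observations.
\begin{itemize}
\item[(a)] A class $x\in H^i(X;\pi_q)$ with $i\geq1$ or $q\equiv2$ survives if its restrictions to the real places survive.
Indeed, the obstruction lies in $\pi_{q-i-1}(\tau_{\geq q+1}\E)(X)$, and this group injects into the real places by \eqref{eq:conn}.
For $q\equiv2$ we use $\tau_{\geq q+1}\E=\tau_{\geq q+2}\E$.
\item[(b)] Suppose $\f^3A_p=0$ and $A_{p+1}\to\pi_{p+1}(\tau_{\leq p+2}\E)(\R)$ is surjective.
Then $\pi_p(\tau_{\geq p+3}\E)(\R)=0$, and \eqref{eq:conn} gives $\f^3G_p=0$.
\end{itemize}
The hypotheses of (b) hold in all five cases.
The classes with $i\leq2$ in Table \ref{tab:real} account for the order of $A_p$, so $\f^3A_p=0$.
The groups $H^0(\R;\pi_{p+1})$ and $H^1(\R;\pi_{p+2})$ survive, with one exception.
For $(w,p)=(3,0)$ the class $1$ supports the differential $d_2(1)=\rho^2$, so it does not contribute to $\pi_{p+1}(\tau_{\leq p+2}\E)(\R)$.

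By (a), Table \ref{tab:real}, and Step 1, the filtration quotients of $G_p$ are as follows.
They are $h^0_\omega$ and $h^1$ for $(0,1)$.
They are $h^0$ and $H^2$ for $(0,2)$ and $(1,2)$.
The only one for $(1,3)$ is $H^1$.
They are $h^1$ and $h^2/\omega$ for $(3,0)$.
The extensions follow from Lemma \ref{lem:eta}(3) and Proposition \ref{prop:omega}(2), since $\beta(1)=0$ for $w=0$.

\emph{Step 4: the entry $(2,7)$.}
Here $G_7=N_7$, and \eqref{eq:N} reads
\[
0\to h^2_+\to G_7\to H^1_+/2\partial H^0(\R;\pi_0)^r\to0.
\]
So $G_7$ maps onto $H^1$, and the kernel $V=\f^2G_7$ is an extension of $(\Z/2)^r$ by $h^2_+$.
We show that $V=\eta G_6$.

By Lemma \ref{lem:eta}(1), we have $\eta G_6\subseteq V$ and $\eta N_6=h^2_+$.
All of $H^2$ survives by (a), and $H^2\to h^2$ is onto.
Hence $\eta G_6$ maps onto $h^2$ under the detection map $V\to h^2$.
This map sends $h^2_+$ to $\wh^2$.
Comparing orders, we get $V/h^2_+\cong h^2/\wh^2$ and $V=\eta G_6$.

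In particular $2V=0$, and $V\to h^2$ is onto with kernel $(\Z/2)^\delta$.
By Proposition \ref{prop:omega}(3), the class $v\in V$ of the extension maps to $\omega$.
This proves the entry.
For later use we note that $v\notin h^2_+$, since $\omega\notin\wh^2$.

\emph{Step 5: the entry $(3,1)$.}
By Lemma \ref{lem:eta}(1), the map $\eta\colon N_0\to N_1=h^1_+$ is onto.
The groups $A_0$ and $A_1$ have order $2$, and both are detected in $H^1(\R;\Z/2)$.
So $\eta$ maps $\ker\partial_0$ isomorphically onto $\ker\partial_1\cong h^1/\wh^1$.
Hence $G_1=\eta G_0$, and this group is killed by $2$.
It maps onto $h^1$, with kernel $\ker(h^1_+\to h^1)\cong(\Z/2)^{r-1}$.
\end{proof}

\subsection{Finite coefficients}
The universal coefficient sequence for $\Z/m$ splits when $m$ is a prime power other than $2$, see \cite{AT}, \cite[\S IV.2]{Weibel}.
So for these coefficients and $n\geq2$, the groups follow from Theorem \ref{thm:2adic} above and Theorem \ref{thm:integral} below.
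The remaining case is $m=2$.

Put $\epsilon=1$ if $\omega=0$ and $w\rho\neq0$, and $\epsilon=0$ otherwise.
Put $\epsilon'=1$ if $\omega=0$ and $w\rho=0$, and $\epsilon'=0$ otherwise.

\begin{theorem}\label{thm:mod2}
For $n\geq1$, the group $\KQ_{p,w}(X,L;\Z/2)$ depends only on $p$ modulo $8$.
For $n\geq2$ it is isomorphic to
\begin{equation}\label{eq:mod2}
\X(\eta\colon{}_2G_{p-1}\to G_p/2).
\end{equation}
Its number $a_p$ of summands $\Z/4$ is zero for $p\equiv4,5,6$, and is given by Table \ref{tab:mod2} otherwise.
If $\SSS$ is finite, the number of summands $\Z/2$ is $\dim{}_2G_{p-1}+\dim G_p/2-2a_p$.
\end{theorem}

\begin{table}[ht]
\centering\small
$\begin{array}{c|l|l|l|l|l}\hline
p&r=0,\text{ any }w&r>0,\ w=0&r>0,\ w=1&r>0,\ w=2&r>0,\ w=3\\\hline
0&\cork\beta_\omega+\epsilon&\cork\wb_\omega&\cork\wb_\omega&\cork\beta_++r-1&\cork\beta_\omega-r+1\\
1&\nul\beta_\omega-\epsilon&\nul\wb_\omega&\nul\wb_\omega&\nul\beta_+-r+1&\nul\beta_\omega+r-1\\
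2&\rk\beta_\omega+\epsilon'&\rk\beta_\omega+\epsilon'&\rk\wb_\omega&\rk\beta_+&\rk\beta_\omega\\
3&\epsilon&0&\epsilon&0&0\\
7&\rk\beta_\omega&\rk\wb_\omega&\rk\beta_+&\rk\beta_+&\rk\beta_\omega\\\hline
\end{array}$
\medskip
\caption{The number of summands $\Z/4$ in $\KQ_{p,w}(X,L;\Z/2)$}\label{tab:mod2}
\end{table}

\begin{proof}
The Adams self-map of the Moore spectrum induces isomorphisms of sheaves $\pi_q(\E/2)\to\pi_{q+8}(\E/2)$ for $q>2w$.
With Theorem \ref{thm:QL} this gives the periodicity.
Twice the identity of the Moore spectrum is the composite of the pinch map, $\eta$, and the inclusion of the bottom cell \cite{AT}.
This gives \eqref{eq:mod2}.
It remains to find the rank of $\eta$, for which we use Lemma \ref{lem:eta}(1),(2) and the proof of Theorem \ref{thm:2adic}.
Cases labeled by $w$ have $r>0$.

\emph{The cases $p\equiv4,5,6$.}
The groups $G_4$ and $G_5$ are torsion-free, so $\eta$ is zero.

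\emph{The case $p\equiv0$.}
If $r=0$, then $G_0/2$ is an extension of $h^1$ by $\coker\beta_\omega$, and $h^2\subseteq{}_2G_7$ maps onto this subgroup.
The group ${}_2G_7$ is larger than $h^2$ exactly when $\omega=0$.
The extra class is detected by $\hb(1)$, and $\eta$ sends it to a class detected by $\beta(1)=w\rho$.

For $w=0$ the same argument applies with $\wh^i$ in place of $h^i$, since $\eta$ maps ${}_2G_7$ into the direct summand $N_0$.
For $w=1$, the group ${}_2G_7=h^2_+$ maps onto $\coker\wb_\omega$.
For $w=3$, the group ${}_2G_7=\wh^2$ maps onto a subspace of codimension $r-1$ in $\coker\beta_\omega$.
Here we use $\beta h^1\subseteq\wh^2$ and $\omega\notin\wh^2$.

For $w=2$ we have ${}_2G_7=V$ in the notation of Step 4.
The subgroup $h^2_+$ maps onto $\coker\beta_+$.
The quotient $V/h^2_+$ maps onto $\partial H^0(\R;\Z/2)^r\subseteq h^1_+$, which has dimension $r-1$.

\emph{The case $p\equiv1$.}
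Here $\eta$ is the identity on detecting classes of degree one.
If $r=0$, the image of ${}_2G_0$ is $\ker\beta_\omega\subseteq h^1$.
The subgroup $2G_1$ lies in this image and has dimension $\epsilon$.
For $w=0,1$ the image is $\ker\wb_\omega$, and it injects into $G_1/2$.

For $w=2$ the image is that of $\ker\beta_+$ in $\wh^1$.
The kernel $\partial H^0(\R;\Z/2)^r$ of $h^1_+\to\wh^1$ lies in $\ker\beta_+$, because $\beta(1)=0$.

For $w=3$, Step 5 shows that $\eta\colon G_0\to G_1$ is onto and induces the identity of $h^1$ modulo $\f^2$.
So it maps $\f^2G_0\subseteq{}_2G_0$ onto $\f^2G_1\cong(\Z/2)^{r-1}$.
Modulo this subgroup, the image of ${}_2G_0$ is $\ker\beta_\omega$.

\emph{The case $p\equiv2$.}
On classes of degree one, $\eta$ acts by $\hb$, which reduces to $\beta$ modulo $2$.
For $r=0$ and for $w=0$ we get the map $h^1\to h^2/\omega\subseteq G_2/2$.
There is a further class in ${}_2G_1$, detected by $1$, exactly when $\epsilon'=1$.
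Its $\eta$-multiple is again detected by $1$.
For $w=1,2,3$ we get the maps $\wh^1\to\wh^2/\omega$, $\wh^1\to h^2_+$, and $h^1\to\wh^2$, respectively.
Their ranks are $\rk\wb_\omega$, $\rk\beta_+$, and $\rk\beta_\omega$.

\emph{The case $p\equiv3$.}
For $w=3$ the group $G_3$ is torsion-free.
In the other cases $G_3=H^1$, so $\eta$ kills $\f^2G_2$.
An element of ${}_2G_2$ detected by $1$ exists exactly when $\omega=0$.
It maps to $\hb(1)$, which is nonzero in $H^1/2\subseteq h^1$ exactly when $w\rho\neq0$.

\emph{The case $p\equiv7$.}
The group ${}_2G_6$ is $\hb h^1$ or $\hb h^1_+$, and $\eta$ acts by reduction modulo $2$.
The image is $\beta h^1$ for $r=0$ and for $w=3$.
It is $\beta\wh^1$ for $w=0$, and $\beta_+h^1_+$ for $w=1,2$.
For $r=0$ and for $w=0$, the subgroup $h^2$, respectively $\wh^2$, meets $2G_7$ in $\langle\omega\rangle$.
In the other cases the image meets $2G_7$ trivially.
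For $w=2$ this holds because $v\notin h^2_+$.
\end{proof}

\subsection{Integral groups}
For even $w$ and a line bundle $L$ on $R$, the groups $\KQ_{p,w}(R,L)$ are the $K$-groups of $L$-valued symmetric or symplectic forms.
They are defined whether or not $2$ is invertible.
We use the following result of Calm\`es et al.

\begin{theorem}[{\cite[Theorem 2 and \S3.1]{CDH}}]\label{thm:CDH}
For even $w$ and $n\geq1$, the map $\KQ_{p,w}(R,L;\Z_2)\to\KQ_{p,w}(R[\half],L;\Z_2)$ is an isomorphism.
\end{theorem}

Indeed, their Theorem 2 identifies both sides with the homotopy fixed points of duality on algebraic $K$-theory.
The $2$-completed fiber of $K(R)\to K(R[\half])$ is concentrated in degree zero, where it is torsion-free and duality acts by $-1$.

\begin{theorem}\label{thm:integral}
Let $\SSS$ be finite and $n\geq1$.
Assume that $\half\in R$ or that $w$ is even.
Then $\KQ_{p,w}(R,L)$ is finitely generated, and its $2$-completion is given by Table \ref{tab:2adic}.
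Its odd torsion subgroup is that of $K_n(R)$ if $p\equiv2,3\bmod4$, and is trivial otherwise.
\end{theorem}

\begin{proof}
There is a fiber sequence $K_{hC_2}\to GW\to\mathbf L$, which splits after inverting $2$; see \cite[Theorem 7.6]{Sch} and \cite[Theorem 1]{CDH}.
The $K$-groups of $R$ are finitely generated.
So are the homotopy groups of $\mathbf L$, and these have no odd torsion \cite[\S2]{CDH}.
This gives finite generation, and the $2$-completion is given by Theorems \ref{thm:2adic} and \ref{thm:CDH}.

The odd torsion is the part of the odd torsion of $K_n(R)$ fixed by the duality $(-1)^w[L]\psi^{-1}$.
The class $[L]$ acts trivially, since $K_n(R)$ injects into $K_n(F)$.
The odd torsion of $K_n(R)$ is identified with \'etale cohomology of weight $j$ \cite[\S VI.8]{Weibel}, on which $\psi^{-1}$ acts by $(-1)^j$.
Finally, $j+w$ is even exactly when $p\equiv2,3\bmod4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
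Take $w=0$ and $L$ trivial, so that $\omega=0$ and $\beta x=x^2$ on $h^1$.
We write $\wb$ for the map \eqref{eq:square}.
The first two columns of Table \ref{tab:2adic} then agree when we set $r=0$ in the second.

For (1), apply Theorem \ref{thm:integral} and Lemma \ref{lem:invariants}.
The $2$-primary parts of $K_{8k+2}(R)$ and $K_{8k+6}(R)$ are $H^2$ and $H^2_+$, respectively \cite{RW}.
For even $j$, the group $H^1$ has rank $r_2$.
The torsion of $H^1$ and the odd torsion of $K_{2j-1}(R)$ together form $\Z/w_j(F)$ \cite[\S VI.8]{Weibel}.
This gives the middle column of Table \ref{tab:main}.

For (2), Theorem \ref{thm:CDH} reduces us to the case $\half\in R$, and periodicity reduces us to $n\geq2$.
The numbers of summands $\Z/4$ are those of Table \ref{tab:mod2}.
The number of summands $\Z/2$ is $\nul\eta+\cork\eta$.
The proof of Theorem \ref{thm:mod2} gives the following vector spaces, for arbitrary $\SSS$.
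\[
\begin{array}{c|l|l}
n\bmod8&\ker\eta&\coker\eta\\\hline
0&h^0\oplus\beta\wh^1&(\Z/2)^r\oplus\wh^1\\
1&\wh^2&h^0\oplus h^1/\ker\beta\\
2&\ker\beta&h^2/\beta h^1\\
3&h^0\oplus h^1/(H^1/2)&H^1/2\\
4&h^0&(\Z/2)^r\\
5&0&0\\
6&0&h^2_+\\
7&\ker\beta/(H^1/2)&H^1/2\oplus\coker\wb
\end{array}
\]
Adding dimensions with Lemma \ref{lem:invariants} gives the last column of Table \ref{tab:main}.
\end{proof}

\begin{example}\label{ex:symplectic}
Let $r_1>0$ and let $\SSS$ be finite.
For $n\equiv2$, let $K^+_n(R)$ be the kernel of the real signs $K_n(R)\to(\Z/2)^{r_1}$.
Taking $w=2$ in Theorem \ref{thm:integral} gives, for $n\geq1$,
\[
\KSp_n(R)\cong\begin{cases}
0&n=8k,\ 8k+1\\
\Z^{r_1}\oplus K_n^+(R)&n=8k+2\\
\Z^{r_2}\oplus\Z/2w_{4k+2}(F)\oplus(\Z/2)^{r_1+s+t^+-2}&n=8k+3\\
\X(\beta_+)&n=8k+4\\
(\Z/2)^{r_2+s+t^+}&n=8k+5\\
\Z^{r_1}\oplus K_n(R)&n=8k+6\\
\Z^{r_2}\oplus\Z/w_{4k+4}(F)&n=8k+7.
\end{cases}
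\]
For $R=\Z$ we have $s=1$ and $t=t^+=e=0$.
This list and Table \ref{tab:main} then recover the groups found in \cite{CDH}.
\end{example}

We finish with the mod $2$ group in degree zero.
It involves $\KQ_{-1}(R)$, which is the shifted Witt group $W^1(R)\cong\Pic(R)/2$ when $\half\in R$; see \cite[Proposition 6.3]{Sch} and \cite[\S IV.3]{MH}.

\begin{proposition}\label{prop:zero}
Suppose $\half\in R$, and let $\theta\colon\Pic(R)/2\to\coker\wb$ be induced by $c_1$.
Then
\[
\KQ_0(R;\Z/2)\cong(\Z/2)^{1+r_1+\kappa+\lambda}\oplus\X(\theta).
\]
\end{proposition}

\begin{proof}
Take $w=0$ and $L$ trivial, and let subscripts denote actual degrees.
We have $\pi_0=\Z_2$ and $\pi_{-1}=0$.
The only new feature in the proof of Theorem \ref{thm:2adic} is the group $H^0(X;\pi_0)=\Z_2$, which survives because it is generated by the unit.
That proof gives $G_0\cong\Z_2^{1+r}\oplus\X(\wb)$.
It also shows that $G_{-1}$ is an extension of the torsion-free group $H^1(X;\Z_2)$ by $\wh^2$.

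Let $M$ be the cofiber of the $2$-completed comparison map.
By Theorem \ref{thm:QL}, the group $\pi_0M$ is torsion-free, and there is an exact sequence
\[
0\to\KQ_0(R;\Z_2)\to G_0\to\pi_0M\to W^1(R)\to G_{-1}.
\]
The rank and the signatures show that the image of the first map has rank $1+r$.
So $\pi_0M$ is torsion, and hence zero.
Thus $\KQ_0(R;\Z_2)\cong G_0$, and $W^1(R)$ injects into $\wh^2$.

Since $W^1(F)=0$, the image lies in the kernel $\Pic(R)/2$ of $h^2\to H^2(F;\Z/2)$.
By counting, it equals this kernel.
Lemma \ref{lem:eta}(1) now identifies $\eta\colon W^1(R)\to G_0/2$ with $\theta$ followed by the inclusion of $\coker\wb$.
This subspace has codimension $1+r+\kappa+\lambda$.
\end{proof}

\section{Special values of Dedekind \texorpdfstring{$\zeta$}{zeta}-functions}\label{sec:zeta}

The following result rests on Wiles's main conjecture at odd primes \cite{Wiles}.
At the prime $2$ it rests on Kurihara's main conjecture, which uses \cite{DKSW}, and on the calculations of Rognes-Weibel and Kolster \cite{RW}.
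We refer to Chen \cite[\S2]{Chen} for the deduction.

\begin{theorem}[{\cite[Corollary 2.5]{Chen}}]\label{thm:Lichtenbaum}
For a totally real field $F$ of degree $d$ and $k\geq0$,
\[
\zeta_F(-1-4k)=(-1)^d\,\frac{\#K_{8k+2}(\OO_F)}{w_{4k+2}(F)},\qquad
\zeta_F(-3-4k)=2^d\,\frac{\#K_{8k+6}(\OO_F)}{w_{4k+4}(F)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
Take $R=\OO_F$.
We have $r_2=0$, and $\lambda+\mu=s+t-1$ by \eqref{eq:invariants}.
Table \ref{tab:main} gives
\begin{align*}
\#\KQ_{8k+2}(R)&=2\,\#K_{8k+2}(R),&\#\KQ_{8k+3}(R)&=w_{4k+2}(F),\\
\#\KQ_{8k+6}(R)&=\#K_{8k+6}(R),&\#\KQ_{8k+7}(R)&=2^{s+t-1}w_{4k+4}(F).
\end{align*}
Example \ref{ex:symplectic} gives $\KSp_{8k+6}(R)_{\mathrm{tor}}\cong K_{8k+6}(R)$ and $\#\KSp_{8k+7}(R)=w_{4k+4}(F)$.
Now substitute in Theorem \ref{thm:Lichtenbaum}.
\end{proof}

\section{\'Etale cohomology of rings of integers}\label{sec:cohomology}

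Let $M$ be one of the sheaves $\Z/2^\nu(j)$ and $\Z_2(j)$ on $X$; cohomology with $\Z_2(j)$-coefficients is continuous.
We define $H^i_+(M)$ as the cohomology of the fiber of the restriction to the real places.
So there is a long exact sequence
\begin{equation}\label{eq:plus}
\cdots\to H^i_+(M)\to H^i(X;M)\to H^i(\R;M)^{r}\xrightarrow{\ \partial\ }H^{i+1}_+(M)\to\cdots,
\end{equation}
where $r=r_1$.
We put $h^i_+=H^i_+(\Z/2)$.
Unlike the positive cohomology in \cite{KRO}, these groups do not involve the complex places.

\begin{proposition}\label{prop:coh}
Let $\SSS$ be arbitrary, let $j\geq1$, and write $H^i$ and $H^i_+$ for cohomology with coefficients in $\Z_2(j)$.
\begin{enumerate}
\item $H^i_+(M)=0$ for $i\geq3$. If $r>0$, then also $H^0_+(M)=0$.
\item We have $h^2/\wh^2\cong(\Z/2)^r$. For $r>0$ there are exact sequences
\[
0\to(\Z/2)^{r-1}\to h^1_+\to\wh^1\to0,\qquad0\to(\Z/2)^\delta\to h^2_+\to\wh^2\to0.
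\]
\item $H^0=0$. The torsion subgroup of $H^1$ is cyclic, of order the $2$-part of $w_j(F)$, and its element of order $2$ is $\hb(1)$.
If $r>0$, then $H^1_+$ is torsion-free.
\item We have ${}_2H^2=\hb h^1\cong h^1/(H^1/2)$, ${}_2H^2_+=\hb h^1_+$, and $H^2_+/2=h^2_+$.
Moreover, $H^2/2$ equals $h^2$ for even $j$ and $\wh^2$ for odd $j$.
\item For even $j$ there are exact sequences
\[
0\to\Z_2^r\to H^1_+\to H^1\to0,\qquad0\to H^2_+\to H^2\to(\Z/2)^r\to0.
\]
For odd $j$ there is an exact sequence $0\to H^1_+\to H^1\to(\Z/2)^r\to H^2_+\to H^2\to0$.
\item The Bockstein for $\Z/4(j)$ satisfies $\beta(1)=j\rho$, and $\beta x=x^2+j\rho x$ for $x\in h^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\SSS$ and $M$ are finite.
By Poitou-Tate duality, the restriction to the real places is bijective in degrees $i\geq3$ and surjective in degree $2$ \cite[I.4.10, I.4.16, II.2.9]{Milne}.
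This proves (1) in that case.
It extends to infinite $\SSS$ by a colimit.
It extends to $\Z_2(j)$ by a limit, since the transition maps on $H^2_+$ are surjective.

Parts (2)--(5) follow from (1), the sequence \eqref{eq:plus}, and the coefficient sequences.
Here one uses that $H^i(\R;\Z_2(j))$, for $i>0$, is $\Z/2$ if $i\equiv j\bmod2$ and zero otherwise.
Part (6) holds because $\Z/4(j)$ is the twist of $\Z/4$ by the quadratic character $j\rho$.
\end{proof}

\begin{lemma}\label{lem:invariants}
The squaring map $h^1\to h^2$ has kernel of dimension $\kappa$, image of dimension $\lambda'$, and cokernel of dimension $\mu+\delta$.
If $\SSS$ is finite, then \eqref{eq:invariants} holds.
\end{lemma}

\begin{proof}
Squaring is injective on $H^1(\R;\Z/2)$.
So the induced map $h^1/\wh^1\to h^2/\wh^2$ is injective, of rank $r-\delta$, with cokernel of dimension $\delta$.
The first claim follows from the snake lemma.

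For finite $\SSS$, Kummer theory and class field theory give
\[
\dim h^1=r_1+r_2+s+t,\qquad\dim h^2=r_1+s+t-1,\qquad\delta=t^+-t;
\]
see \cite[\S7]{RW}.
Hence $\kappa+\lambda=r_2+s+t^+$ and $\lambda+\mu=s+t-1$.
By Tate's theorem, the $2$-primary part of $K_2(R)$ is $H^2$ for $j=2$.
Proposition \ref{prop:coh}(4),(6) identifies the cokernel of squaring with $H^2/(2H^2+{}_2H^2)\cong2H^2/4H^2$.
Thus $\mu+\delta=e$, and \eqref{eq:invariants} follows.
\end{proof}

\begin{example}\label{ex:correction}
Let $F=\Q(i,\sqrt{21})$.
The quadratic extension $F(\sqrt{-7})=F(\sqrt{-3})$ is unramified, and the dyadic primes split in it.
It defines a surjection $\Pic(\OO_F[\half])\to\Z/2$.
Invert finitely many primes whose classes generate the kernel.
This gives a ring $R\supseteq\OO_F[\half]$ with $\Pic(R)\cong\Z/2$.

Here $\rho=0$, so squaring is the Bockstein for $\mu_4$.
That Bockstein is the composite
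\[
h^1\twoheadrightarrow{}_2\Pic(R)\xrightarrow{\ \cong\ }\Pic(R)/2\hookrightarrow h^2.
\]
So $x\mapsto x^2$ has rank one, while $x\mapsto\rho x$ is zero.
In positive degrees $8k$ and $8k+1$, the order of $\KQ_n(R;\Z/2)$ is therefore half of the one obtained with $\rho$, as announced in Remark \ref{rem:correction}.
\end{example}

For totally imaginary fields, Table \ref{tab:2adic} in weights $2$ and $3$ depends on whether $\rho^2$ vanishes.
The introduction of \cite{KRO} asks about this for quadratic fields.
It amounts to asking whether $\{-1,-1\}$ is a square in $K_2(R)$, and we include the short answer without claiming it as new.

\begin{example}
Let $F=\Q(\sqrt{-m})$ with $m>0$ squarefree, and let $R=\OO_F[\half]$.
Then $\rho^2\neq0$ in $h^2$ if and only if $m$ has a positive divisor congruent to $7$ modulo $8$.

To see this, let $f\colon X\to X_0=\Spec\Z[\half]$ be the projection, and let $u\colon\Spec\Z[\frac1{2m}]\to X_0$ be the inclusion.
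There is an exact sequence
\[
0\to\Z/2\to f_*\Z/2\to u_!\Z/2\to0.
\]
The group $H^2(X_0;\Z/2)$ is generated by $\rho^2$ and injects into $H^2(\R;\Z/2)$.
Over $\R$ the connecting map is multiplication by $\rho$.
So $\rho^2$ dies on $X$ exactly when some class in $H^1(X_0;u_!\Z/2)$ is nonzero over $\R$.
This means that one of $-1$ and $-2$ is a square modulo every odd prime dividing $m$.
That condition fails exactly when $m$ has a positive divisor congruent to $7$ modulo $8$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AT} S. Araki and H. Toda, \emph{Multiplicative structures in mod $q$ cohomology theories I}, Osaka J. Math. 2 (1965).

\bibitem{AS} M. F. Atiyah and G. B. Segal, \emph{Equivariant $K$-theory and completion}, J. Differential Geom. 3 (1969).

\bibitem{BK} A. J. Berrick and M. Karoubi, \emph{Hermitian $K$-theory of the integers}, Amer. J. Math. 127 (2005).

\bibitem{BKO} A. J. Berrick, M. Karoubi, and P. A. {\O}stv{\ae}r, \emph{Hermitian $K$-theory and $2$-regularity for totally real number fields}, Math. Ann. 349 (2011).

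\bibitem{BKSO} A. J. Berrick, M. Karoubi, M. Schlichting, and P. A. {\O}stv{\ae}r, \emph{The homotopy fixed point theorem and the Quillen-Lichtenbaum conjecture in Hermitian $K$-theory}, Adv. Math. 278 (2015); arXiv:1011.4977.

\bibitem{BS} B. Bhatt and P. Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque 369 (2015).

\bibitem{CDH} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus, and W. Steimle, \emph{Hermitian $K$-theory for stable $\infty$-categories III: Grothendieck-Witt groups of rings}, arXiv:2009.07225.

\bibitem{Chen} X. Chen, \emph{Special values of zeta functions, higher Fitting ideals and the Birch--Tate formula for tori}, arXiv:2612.06070.

\bibitem{CKPS} T. Chinburg, M. Kolster, G. Pappas, and V. Snaith, \emph{Galois structure of $K$-groups of rings of integers}, $K$-Theory 14 (1998).

\bibitem{DKSW} S. Dasgupta, M. Kakde, J. Silliman, and J. Wang, \emph{The Brumer--Stark conjecture over $\Z$}, arXiv:2310.16399.

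\bibitem{DK} P. Donovan and M. Karoubi, \emph{Graded Brauer groups and $K$-theory with local coefficients}, Publ. Math. IH\'ES 38 (1970).

\bibitem{Kar80} M. Karoubi, \emph{Le th\'eor\`eme fondamental de la $K$-th\'eorie hermitienne}, Ann. of Math. 112 (1980).

\bibitem{Kar84} M. Karoubi, \emph{Relations between algebraic $K$-theory and Hermitian $K$-theory}, J. Pure Appl. Algebra 34 (1984).

\bibitem{KSW} M. Karoubi, M. Schlichting, and C. Weibel, \emph{The Witt group of real algebraic varieties}, J. Topol. 9 (2016).

\bibitem{KoRO} H. Kolderup, O. R\"ondigs, and P. A. {\O}stv{\ae}r, \emph{Hermitian $K$-theory and Milnor-Witt motivic cohomology over $\Z$}, arXiv:2509.16404.

\bibitem{KRO} J. I. Kylling, O. R\"ondigs, and P. A. {\O}stv{\ae}r, \emph{Hermitian $K$-theory, Dedekind $\zeta$-functions, and quadratic forms over rings of integers in number fields}, arXiv:1811.03940.

\bibitem{Maunder} C. R. F. Maunder, \emph{The spectral sequence of an extraordinary cohomology theory}, Proc. Cambridge Philos. Soc. 59 (1963).

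\bibitem{Milne} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, 2006.

\bibitem{MH} J. Milnor and D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{Mitchell} S. A. Mitchell, \emph{$K$-theory hypercohomology spectra of number rings at the prime $2$}, Contemp. Math. 265 (2000).

\bibitem{RW} J. Rognes and C. Weibel, \emph{Two-primary algebraic $K$-theory of integers in number fields}, with an appendix by M. Kolster, J. Amer. Math. Soc. 13 (2000).

\bibitem{Rohrbach} H. Rohrbach, \emph{The projective bundle formula for Grothendieck-Witt spectra}, arXiv:2004.07588.

\bibitem{Sch} M. Schlichting, \emph{Hermitian $K$-theory, derived equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra 221 (2017).

\bibitem{Weibel} C. Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\bibitem{Wiles} A. Wiles, \emph{The Iwasawa conjecture for totally real fields}, Ann. of Math. 131 (1990).

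\end{thebibliography}
\end{document}
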